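\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ostar}{O^*}

\title{Counting Linear Extensions with Products of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Oka's theorem that the linear extensions of an
$n$-element poset can be counted deterministically in
$\Ostar(33^{n/6})\le \Ostar(1.791^n)$ time and space. The proof yields the
better bound $\Ostar(17^{n/5})\le \Ostar(1.763^n)$.

Our algorithm runs the usual recurrence over order ideals once, encoding the
part of each ideal inside a fixed antichain as a product of linear forms.
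Adding an element of the antichain is then a derivation, and adding any other
element is a coefficient extraction followed by a multiplication. These
operations are linear, so ideals can be processed in sums. The antichain comes
from a packing of the comparability graph by stars with at most four leaves,
and the running time is bounded one star at a time.
\end{abstract}

\section{Introduction}
Let $P=(V,<)$ be a poset with $n$ elements. A \emph{linear extension} of $P$
lists $V$ so that $u$ comes before $v$ whenever $u<v$, and $e(P)$ denotes the
number of such lists. Determining $e(P)$ is \#P-complete~\cite{BW91}. Dynamic
programming over order ideals does it in $\Ostar(2^n)$ time~\cite{DMB06}, and
Koivisto asked in 2013 whether the base $2$ can be
lowered~\cite[Section~6.13]{HPSW13}.

Kozma~\cite{Kozma20} lowered it for two-dimensional posets by merging
interchangeable elements of a large antichain. Oka~\cite{Oka26} recently
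settled the general case with a deterministic algorithm that uses
$\Ostar(33^{n/6})$ time and space. That algorithm guesses, for each element of
an antichain, which of its successors comes first. It enumerates the consistent
guesses, bounds their number through a uniqueness lemma, and runs a separate
dynamic program on an augmented poset for each. The antichain is found by a
minimum cut, and a case analysis of a functional digraph splits the elements
incomparable with it into stars.

We prove the following stronger bound with a single recurrence and one
augmenting-path argument.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that computes $e(P)$ for every $n$-element
poset $P$ in $\Ostar(17^{n/5})\le\Ostar(1.763^n)$ time and space.
\end{theorem}

As $17^6<33^5$, this implies the main theorem of~\cite{Oka26}. The proof is
self-contained.

\subsection{Overview of techniques}

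\paragraph{Ideals as polynomials.}
Fix an antichain $B$. Each $v\in B$ gets a linear form with one variable for
each successor of $v$. We write this form in variables $w$ while $v$ is waiting
to be placed, and in variables $z$ afterwards. Multiplying the forms gives a
polynomial that encodes an ideal. The product rule then sums over all ways to
place one more element of $B$. An element $x\notin B$ has to wait for its
predecessors in $B$, and these have all been placed exactly when the degree in
$z_x$ is as large as it can be. Taking one coefficient therefore enforces the
constraint, even in a sum of many encodings (Section~\ref{sec:dp}). This
replaces the guesses, their enumeration, the uniqueness lemma and the augmented
posets.

\paragraph{One star packing.}
The polynomials have few monomials when $B$ has few neighbors in the
comparability graph. We grow a packing of this graph by small stars until the
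search for an augmenting path fails, and let $B$ be the set reached by the
failed search (Section~\ref{sec:stars}). This gives the antichain and the stars
together, with no flow network or functional digraph. Our bound on the running
time is then a product with a factor of at most $17^{1/5}$ per element
(Section~\ref{sec:main}).

\paragraph{Earlier ideas.}
The overall plan is Oka's~\cite{Oka26}: compress an antichain with a small
neighborhood, reverse the order if its upper neighborhood is the larger one,
and count antichains elsewhere by stars. Our encoding is an algebraic
counterpart of Oka's deadline counters, as Section~\ref{sec:context} explains.
Computing with products of linear forms in few variables goes back at least to
Barvinok's algorithm for low-rank permanents~\cite{Bar96}; see Brand and
Pratt~\cite{BP20} for algorithms based on differentiation. The packing lemma is
a version of the classical star-packing argument of Hell and
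Kirkpatrick~\cite{HK86}; see also~\cite{LV78,AK82}. What we add is the
recurrence on polynomials and the weighted count that lets one packing handle
the whole poset.

\section{Preliminaries}
The notation $\Ostar$ hides factors polynomial in $n$. We assume that the
relation $<$ is given in full, since a transitive closure takes polynomial
time. If $u<v$, then $u$ is a \emph{predecessor} of $v$ and $v$ is a
\emph{successor} of $u$. We abbreviate $S\cup\{u\}$ and $S\setminus\{u\}$ to
$S+u$ and $S-u$.

An \emph{ideal} is a set that contains all predecessors of its elements.
Sending an ideal $J$ to its set $\max J$ of maximal elements is a bijection
from ideals to antichains, the empty set included. Let $e(J)$ be the number of
linear extensions of the induced poset $P[J]$. Classifying them by their last
element gives
\begin{equation}\label{eq:basic}
 e(\varnothing)=1,\qquad
 e(J)=\sum_{u\in\max J}e(J-u)\quad(J\neq\varnothing).
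\end{equation}

The \emph{comparability graph} of $P$ joins every two distinct comparable
elements, so its independent sets are the antichains. We write $N(B)$ for the
set of vertices with a neighbor in $B$.

\section{The polynomial dynamic program}\label{sec:dp}
This section gives an algorithm for an arbitrary antichain $B$. Its cost
depends on a count of antichains in which elements of $B$ are discounted:
\[
 W(B):=\sum_{K\text{ antichain of }P}3^{-|K\cap B|}.
\]

\begin{theorem}\label{thm:dp}
Given $P$ and an antichain $B$, one can compute $e(P)$ deterministically in
$\Ostar\bigl(4^{|N(B)|}\,W(B)\bigr)$ time and space.
\end{theorem}

Let $Y$ be the set of successors of elements of $B$, and let $s:=|Y|$. Because
$B$ is an antichain, $Y$ is disjoint from the set of predecessors of elements
of $B$. Reversing the order swaps these two subsets of $N(B)$ and leaves
$e(P)$, $N(B)$ and $W(B)$ unchanged. We may thus assume that
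\begin{equation}\label{eq:half}
 2s\le |N(B)|.
\end{equation}

\subsection{Encoding ideals by linear forms}
Put $X:=V\setminus B$, and call the ideals of $P[X]$ \emph{core ideals}. An
element of $B$ is \emph{active} at a core ideal $I$ if all of its predecessors
and none of its successors lie in $I$. Let $A(I)$ be the set of active
elements.

Consider the ideals $J$ of $P$ with $J\cap X=I$. An inactive element of $B$
either has a successor in $I$, and so lies in every such $J$, or has a
predecessor in $X\setminus I$, and so lies in none. Active elements may be
included freely. Hence, with ${\downarrow}I$ denoting $I$ together with all
predecessors of its elements, these ideals are exactly the sets
\begin{equation}\label{eq:fiber}
 J={\downarrow}I\cup S\quad\text{with }S\subseteq A(I),
 \qquad\text{and then}\quad S=J\cap A(I)=B\cap\max J.
\end{equation}

Introduce $2s+2$ variables: $w_0$, $z_0$, and $w_y,z_y$ for $y\in Y$. For
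$v\in B$ let
\[
 \ell_v(w):=w_0+\sum_{y>v}w_y,\qquad \ell_v(z):=z_0+\sum_{y>v}z_y.
\]
We encode an ideal $J$ of $P$, with $I=J\cap X$, by the polynomial
\[
 \phi(J):=\prod_{v\in A(I)\setminus J}\ell_v(w)\;
          \prod_{v\in A(I)\cap J}\ell_v(z).
\]
It is homogeneous of degree $|A(I)|$.

\subsection{The recurrence}
Two linear operators describe the effect of adding an element to $J$. The
first is the derivation
\[
 \Delta:=\sum_{y\in Y\cup\{0\}}z_y\,\frac{\partial}{\partial w_y}.
\]
For the second, let $I$ and $I+x$ be core ideals with $x\notin I$. Passing from
$I$ to $I+x$ removes from the active set the elements of
$D:=\{v\in A(I):v<x\}$. It adds the set $E:=A(I+x)\setminus A(I)$, whose
elements are successors of $x$. Define
\[
 T_{I,x}f:=\bigl([z_x^{|D|}]f\bigr)\prod_{v\in E}\ell_v(w),
\]
where $[z_x^m]f$ is the coefficient of $z_x^m$ in $f$, a polynomial in the
other variables. (If $x\notin Y$, then $D=\varnothing$ and $[z_x^0]f$ means
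$f$.)

\begin{lemma}[Adding one element]\label{lem:step}
Let $J$ be an ideal of $P$ and let $I=J\cap X$.
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\Delta\phi(J)$ is the sum of $\phi(J+v)$ over all $v\in B\setminus J$
for which $J+v$ is an ideal.
\item Let $x\in X\setminus I$ be such that $I+x$ is a core ideal. Then
$T_{I,x}\phi(J)$ equals $\phi(J+x)$ if $J+x$ is an ideal, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By~\eqref{eq:fiber}, the sum ranges over $v\in A(I)\setminus J$. Since
$\Delta\ell_v(w)=\ell_v(z)$ and $\Delta\ell_v(z)=0$, the claim is the product
rule.

(ii) The predecessors of $x$ in $X$ lie in $I$. A predecessor $v\in B$ of $x$
therefore has all of its own predecessors in $I$. So either $v$ is active and
belongs to $D$, or $v$ has a successor in $I$ and belongs to $J$. Thus $J+x$ is
an ideal if and only if $D\subseteq J$.

The factors of $\phi(J)$ that involve $z_x$ are the $\ell_v(z)$ with
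$v\in D\cap J$, and in each of them $z_x$ has coefficient $1$. If
$D\not\subseteq J$, there are fewer than $|D|$ such factors, so
$[z_x^{|D|}]\phi(J)=0$. If $D\subseteq J$, taking this coefficient deletes
exactly the factors indexed by $D$. The elements of $E$ lie above $x$, hence
outside $J+x$, so multiplying by their forms $\ell_v(w)$ gives $\phi(J+x)$.
\end{proof}

For each core ideal $I$ and each $0\le t\le n$, the algorithm computes
\[
 F_{I,t}:=\sum_{\substack{J\text{ ideal of }P\\ J\cap X=I,\ |J|=t}}
 e(J)\,\phi(J).
\]
We have $F_{\varnothing,0}=\prod_{v\in A(\varnothing)}\ell_v(w)$, and
$F_{I,0}=0$ for $I\ne\varnothing$. For $t\ge1$,
\begin{equation}\label{eq:rec}
 F_{I,t}=\Delta F_{I,t-1}+\sum_{x\in\max I}T_{I-x,x}\,F_{I-x,t-1}.
\end{equation}
Indeed, by~\eqref{eq:basic}, $F_{I,t}$ is the sum of $e(J)\phi(J+u)$ over all
ideals $J$ of size $t-1$ and all $u\notin J$ such that $J+u$ is an ideal
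meeting $X$ in $I$. By Lemma~\ref{lem:step}(i), the terms with $u\in B$ add up
to $\Delta F_{I,t-1}$. In any other term, $u$ is some $x\in\max I$ and
$J\cap X=I-x$. By Lemma~\ref{lem:step}(ii), the terms with a given $x$ add up
to $T_{I-x,x}F_{I-x,t-1}$.

The elements of $A(X)$ have no successors, so the answer can be read from
\[
 F_{X,n}=e(P)\,\phi(V)=e(P)\,z_0^{|A(X)|}.
\]

\subsection{Monomial count and proof of Theorem~\ref{thm:dp}}
\begin{proof}[Proof of Theorem~\ref{thm:dp}]
List the core ideals, at polynomial cost per ideal, by adding one element at a
time. Evaluate~\eqref{eq:rec} for $t=1,\dots,n$, storing each polynomial as a
sorted list of monomials with their coefficients. The coefficients are
nonnegative integers. Setting all variables to $1$ shows that they are at most
$2^n\,n!\,(n+1)^n$, so they have polynomially many bits.

The polynomial $F_{I,t}$ is homogeneous of degree $|A(I)|$ in $2s+2$ variables,
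so it has at most
\[
 \mu(I):=\binom{|A(I)|+2s+1}{2s+1}
\]
monomials. Applying $\Delta$, taking a coefficient, and multiplying by one
linear form each cost polynomial time per monomial. In computing
$T_{I-x,x}F_{I-x,t-1}$ we take the coefficient first and then multiply by one
form at a time. The partial products are homogeneous of degree at most
$|A(I)|$, so they too have at most $\mu(I)$ monomials. Each stored polynomial
is used at most $n+1$ times. The time and space are therefore
$\Ostar(\sum_I\mu(I))$.

The binomial theorem gives $\binom{d+m}{m}(3/4)^d(1/4)^m\le1$ for all integers
$d,m\ge0$. With~\eqref{eq:half}, this yields
$\mu(I)\le4^{|N(B)|+1}(4/3)^{|A(I)|}$. Finally, by~\eqref{eq:fiber} and the
bijection $J\mapsto\max J$,
\[
 \sum_I\Bigl(\frac43\Bigr)^{|A(I)|}
 =\sum_I\sum_{S\subseteq A(I)}3^{-|S|}
 =\sum_{J\text{ ideal of }P}3^{-|B\cap\max J|}
 =W(B).\qedhere
\]
\end{proof}

\section{An antichain from a packing of small stars}\label{sec:stars}
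We now choose $B$. A \emph{packing} in a graph is a family of vertex-disjoint
stars, not necessarily induced, each with a designated center and one to four
leaves. A star with four leaves is \emph{full}, and a vertex that lies in no
star is \emph{uncovered}.

\begin{lemma}\label{lem:pack}
In any graph one can find, in polynomial time, a packing and an independent set
$B$ such that
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item every uncovered vertex lies in $B$;
\item every vertex of $N(B)$ is the center of a full star whose leaves all lie
in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
First note that a packing can be enlarged to cover more vertices whenever an
uncovered vertex $v$ has a neighbor $u$ that is not the center of a full star.
If $u$ is uncovered, add the star $uv$. If $u$ is one of two or more leaves of
a star, detach it and add the star $uv$. Otherwise $u$ is a center, or is the
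only leaf of its star and can be made the center; attach $v$ to it.

Start with the empty packing and repeat the following round. Write $v\to v'$ if
$v'$ is a leaf of a full star whose center is adjacent to $v$. Let $B$ consist
of the uncovered vertices and all vertices reachable from them along arrows.
Stop if every vertex of $N(B)$ is the center of a full star. Otherwise some
$v\in B$ has a neighbor $u$ that is not such a center. Take a path
$v_0\to\dots\to v_k=v$ of distinct vertices with $v_0$ uncovered, and for each
$1\le i\le k$ give the place of the leaf $v_i$ to $v_{i-1}$
(Figure~\ref{fig:shift}). This uncovers $v$ instead of $v_0$ and changes no
center and no star size. Now enlarge the packing using $v$ and $u$.

Every round but the last increases the number of covered vertices, so the
procedure takes polynomial time. At the end, (i) holds by the definition of
$B$, and (ii) holds by the stopping rule and because $B$ is closed under
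arrows. Since $B$ contains only uncovered vertices and leaves, while $N(B)$
contains only centers, $B$ is independent.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,
 vtx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=3mm},
 ctr/.style={vtx,fill=black!35}]
\node[vtx,label=below:{$v_0$}] (start) at (0,0) {};
\foreach \i/\x in {1/2.4,2/5.8}{
  \node[ctr] (c\i) at (\x,1.2) {};
  \foreach \j/\d in {1/-0.9,2/-0.3,3/0.3,4/0.9}{
    \node[vtx] (l\i\j) at (\x+\d,0) {};
    \draw (c\i)--(l\i\j);
  }
}
\node[below] at (l14.south) {$v_1$};
\node[below] at (l24.south) {$v_2$};
\node[vtx,label=right:{$u$}] (u) at (8.6,1.2) {};
\draw[dashed] (start)--(c1) (l14)--(c2) (l24)--(u);
\end{tikzpicture}
\caption{A round with $k=2$; dashed edges are outside the packing. After $v_0$
replaces $v_1$ and $v_1$ replaces $v_2$, the uncovered vertex $v_2$ can be
joined to $u$.}
\label{fig:shift}
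\end{figure}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:pack} to the comparability graph, and run the algorithm of
Theorem~\ref{thm:dp} with the resulting antichain $B$. It suffices to show that
$4^{|N(B)|}W(B)\le17^{n/5}$.

The stars and the single uncovered vertices partition $V$ into blocks. An
antichain meets every block in an antichain, so
\[
 4^{|N(B)|}\,W(B)\le\prod_{\text{blocks }C}\gamma(C),
 \qquad\text{where}\quad
 \gamma(C):=4^{|C\cap N(B)|}\sum_{\text{antichains }K\subseteq C}3^{-|K\cap B|}.
\]
An antichain inside a star is either the center alone or a set of leaves. By
Lemma~\ref{lem:pack} there are three kinds of block.
\begin{itemize}[itemsep=2pt]
\item An uncovered vertex lies in $B$, so $\gamma(C)=4/3<17^{1/5}$.
\item A star with its center in $N(B)$ has four leaves, all in $B$. So $|C|=5$
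and
\[
 \gamma(C)\le4\Bigl(1+\bigl(\tfrac43\bigr)^4\Bigr)=\frac{1348}{81}<17.
\]
\item Any other star is disjoint from $N(B)$. If it has $j\le4$ leaves, then
$\gamma(C)\le2^j+1\le17^{(j+1)/5}$, because $3^5<17^2$, $5^5<17^3$, $9^5<17^4$
and $2^4+1=17$.
\end{itemize}
In every case $\gamma(C)\le17^{|C|/5}$, and the product over all blocks is at
most $17^{n/5}$.
\end{proof}

\section{Further context and discussion}\label{sec:context}
\paragraph{Relation to deadlines.}
Choosing the term $w_y$ or $z_y$ from the form of $v$ amounts to proposing $y$
as the deadline of $v$ in the sense of~\cite{Oka26}. The exponent of $w_y$ then
plays the role of Oka's counter of waiting elements, and the binomial
coefficient $\mu(I)$ appears in~\cite{Oka26} with $|B|$ in place of $|A(I)|$.
We never test whether the proposals are consistent, because coefficient
extraction discards the wrong ones. Keeping the smaller degree $|A(I)|$ allows
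the stars to be used on $B\cup N(B)$ as well. This is why four leaves suffice
where five were needed before.

\paragraph{Other algorithms that exploit a large antichain.}
Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk~\cite{CPPW14} broke the $2^n$
barrier for a scheduling problem with precedence constraints. They use the fact
that the comparability graph has either a large matching, which limits the
number of ideals, or a large independent set. Kozma and Tan~\cite{KT26} treat a
maximum antichain by inclusion--exclusion and compute $e(P)$ in
$\Ostar((2\sqrt2)^n)$ time and polynomial space.

\paragraph{Open questions.}
A star with $j\le3$ leaves has at most $3^{(j+1)/2}$ independent sets, which
suggests $\Ostar(3^{n/2})$ as the next target. Our estimate does not reach it.
With three leaves and a weight $\beta>0$ in place of $1/3$, a star centered in
$N(B)$ contributes $(1+1/\beta)(1+(1+\beta)^3)$, which always exceeds $9$.
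Oka's question of whether time $O((2-\varepsilon)^n)$ is possible in polynomial
space is also left open.

\section*{AI methodology and disclosure}
The proofs and text of this paper were produced by an AI model (Claude,
Anthropic). They have not been checked by a proof assistant or by an
implementation. The numerical inequalities are stated in exact form so that
they can be verified by hand.

\end{document}
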